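# Topological extensions of Banach–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study topological groups $E$ with a closed normal subgroup $N$ such that $N$ and $G=E/N$ are Banach–Lie groups. No smoothness and no local section is assumed. We show that $E$ is a Lie group, modeled on a quasi-Banach space and with Baker–Campbell–Hausdorff multiplication, if and only if each one-parameter subgroup of $E$ acts on the Lie algebra of $N$ with a bounded generator. In this case $E$ is a Banach–Lie group whenever $G$ is modeled on a $K$-space, for instance a Hilbert space. This is the infinite-dimensional form of the extension theorem of Gleason and Iwasawa, and neither hypothesis can be omitted. Without any hypothesis, $E$ is a locally trivial principal bundle, and it is a half-Lie group if $\dim G<\infty$. As an application we classify topological extensions by Lie algebra extensions which need not be topologically split.

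## Introduction

Let $N$ and $G$ be real Banach–Lie groups with Lie algebras $\mathfrak n$ and $\mathfrak g$, and let
$$N\hookrightarrow E\xrightarrow{\ q\ }G$$
be an extension of topological groups. In finite dimensions $E$ is a Lie group, by a theorem of Gleason and Iwasawa ([Gl49], [Iw49]). This was one of the steps in the solution of Hilbert's fifth problem. It is also the reason why topological extensions of finite-dimensional Lie groups can be studied through Lie algebras.

In infinite dimensions the conclusion of this theorem has been built into the definitions. Neeb classifies the topologically split extensions of topological Lie algebras in [Ne04], with the aim of describing group extensions by infinitesimal data. On the group level one assumes that $E$ is a Lie group and that $q$ has smooth local sections ([Ne07]). The purpose of this paper is to determine when a Lie structure on $E$ exists automatically.

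Three known examples limit what can be true.

- For the translation action, $L^2(\mathbb R)\rtimes\mathbb R$ is not a Lie group. It is only a *half-Lie group*, i.e., a topological group with a Banach manifold structure for which left translations are smooth ([MN18]).
- Ribe's space is an extension of $\ell^1$ by $\mathbb R$ which is not locally convex ([Ri79]).
- The Kalton–Peck space is an extension of $\ell^2$ by $\ell^2$ without smooth local sections ([KP79]).

Our main result, Theorem VI.1, shows that there are no further obstructions. The following are equivalent:

1. $E$ is a quasi-Banach–Lie group.
2. Some identity neighborhood of $E$ acts on $E$ by conjugation equicontinuously at $\mathbf 1$.
3. The conjugation action $\operatorname{Ad}\colon E\to\operatorname{GL}(\mathfrak n)$ is norm continuous.
4. Every one-parameter subgroup of $E$ acts on $\mathfrak n$ with a bounded generator.

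The Lie algebra $\mathfrak e$ of $E$ is then an extension of $\mathfrak g$ by $\mathfrak n$. Whether $E$ is a Banach–Lie group, and whether $q$ has smooth local sections, become linear questions about $\mathfrak e$. If (4) fails, then $q$ still has continuous local sections (Proposition I.3), and for $\dim G<\infty$ the group $E$ is a half-Lie group (Theorem II.1).

Commutative extensions have been studied in connection with twisted sums ([Ka78], [Ca03], [BCD13]). Half-Lie groups have been obtained from semidirect products in [MN18] and from extension data satisfying smoothness assumptions in [BHM23]. We know of no treatment of general extensions in the literature.

The main difficulty is that, without Haar measure, a factor system cannot be smoothed by convolution. At first we only know that its size $D(r)$ on the ball of radius $r$ tends to $0$, at no definite rate. In Section IV we prove
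$$D(r)\le D(r^{3/2})+Cr^{\varepsilon}.$$
The coefficient of $D(r^{3/2})$ is exactly $1$, so the inequality can be iterated. It comes from the commutator count used by Bavard for the defect of a quasimorphism ([Ba91]). To apply this count to a non-abelian $N$, we work in a local group in which elements of $\mathfrak n$ may be large, provided that they are almost central.

Section III supplies logarithms in $E$. In Section V we construct the Lie algebra, following the general pattern of Birkhoff and Gleason ([Bi38], [Gl52]). Section VI contains the main theorem and its consequences.

## I. Basic definitions and local sections

In this section we fix notation and show that every extension is a principal bundle.

The norms on $\mathfrak n$ and $\mathfrak g$ are chosen with $\|[x,y]\|\le\|x\|\,\|y\|$. We write $B_r$ for the closed $r$-ball of $\mathfrak n$ and $x*y$ for the Baker–Campbell–Hausdorff (BCH) series. For $g\in G$ near $\mathbf 1$ we put $\|g\|:=\|\log g\|$. Group commutators are denoted $\langle a,b\rangle:=aba^{-1}b^{-1}$. They satisfy
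$$\langle ab,c\rangle=a\langle b,c\rangle a^{-1}\langle a,c\rangle,\qquad \langle a,bc\rangle=\langle a,b\rangle\, b\langle a,c\rangle b^{-1}.\tag{1.1}$$
One-parameter subgroups are continuous. The letter $C$ denotes constants which may change from line to line.

**Definition I.1.** A *topological extension* of $G$ by $N$ is a Hausdorff topological group $E$ containing $N$ as a topological subgroup, together with a continuous open surjective homomorphism $q\colon E\to G$ with kernel $N$.

Conjugation with $p\in E$ is a continuous, hence analytic, automorphism of $N$. We write $\operatorname{Ad}(p)$ for its differential. The extension is called *uniform* if $\operatorname{Ad}\colon E\to\operatorname{GL}(\mathfrak n)$ is norm continuous. ∎

**Lemma I.2.** *For every topological extension the following assertions hold:*

1. *$E$ is metrizable, and $q$ has a section $\tau$ which is continuous at $\mathbf 1$, with $\tau(\mathbf 1)=\mathbf 1$.*
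2. *$E$ is complete in its left uniformity.*
3. *The action of $E$ on $\mathfrak n$ is jointly continuous. In particular $\|\operatorname{Ad}(p)\|\le M$ near $\mathbf 1$, for some $M\geq 1$.*

**Proof.** (1) First countability passes to extensions ([HR63, 5.38(e)]). Given a decreasing basis $(V_k)$ at $\mathbf 1$, choose $\tau(g)\in V_k$ for $g\in q(V_k)\setminus q(V_{k+1})$.

(2) Let $(p_k)$ be left Cauchy. Then $q(p_k)\to q(p)$ for some $p\in E$, and $a_k:=\tau(q(p^{-1}p_k))\to\mathbf 1$. The sequence $p^{-1}p_ka_k^{-1}$ is left Cauchy in $N$, so it converges.

(3) For $p$ near $\mathbf 1$ and $x$ small, the curve $pe^{tx}p^{-1}$, $0\le t\le1$, stays in an exponential chart of $N$. Hence $\operatorname{Ad}(p)x=\log(pe^xp^{-1})$. ∎

The next proof adapts Michael's selection argument ([Mi59]), with centers of mass in place of convex combinations.

**Proposition I.3.** *The map $q$ has continuous local sections. In particular $E$ is a topological manifold modeled on $\mathfrak n\times\mathfrak g$.*

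**Proof.** Let $x_i\in\mathfrak n$ be small and let $\lambda_i\ge0$ have sum $1$. By the contraction principle, the equation $\sum_i\lambda_i\,((-b)*x_i)=0$ has a unique small solution $b$. It is continuous in the weights and Lipschitz in $(x_i)$ for the supremum norm, with a constant independent of the number of points.

Thus finitely many close points $p_i$ of one fiber have a barycenter $p=\operatorname{Bar}(\lambda_i,p_i)$, defined by $\sum_i\lambda_i\log(p^{-1}p_i)=0$. By Lemma I.2(3), $\operatorname{Bar}(\lambda_i,p_ia)=\operatorname{Bar}(\lambda_i,p_i)a$ for $a$ near $\mathbf 1$ and sufficiently close $p_i$.

Choose a basis of symmetric identity neighborhoods $V_k$ with $V_k^2\cap N\subseteq\exp B_{2^{-k}\delta}$, where $\delta$ is small. Say that a section $s$ has *oscillation $V$* if each $g$ in its domain has a neighborhood mapped into $s(g)V$. On a small open identity neighborhood $O\subseteq G$, the section $s_0:=\tau$ has oscillation $V_0$.

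Suppose that $s_k$ has oscillation $V_k$, and let $V\subseteq V_k$ be a symmetric identity neighborhood. Cover $O$ by open sets $O_i\ni g_i$ on which $s_k(g)\in s_k(g_i)V_k$ and $\tau(g_i^{-1}g)\in V$. With a locally finite partition of unity $(\lambda_i)$ supported in these sets, put
$$p_i(g):=s_k(g_i)\tau(g_i^{-1}g),\qquad s_{k+1}(g):=\operatorname{Bar}(\lambda_i(g),p_i(g)).$$
Then $s_{k+1}(g)\in s_k(g)\exp B_{C2^{-k}\delta}$. For $g'$ near $g$ we have $p_i(g')=p_i(g)\tau(g^{-1}g')n_i$ with $n_i\in V^3\cap N$. Hence $s_{k+1}$ has oscillation $V_{k+1}$ if $V$ is small enough.

The sections $s_k$ converge to a section of arbitrarily small oscillation, which is therefore continuous. ∎

**Definition I.4.** A *quasi-Banach–Lie algebra* is a complete quasi-normed space $\mathfrak e$ with a continuous Lie bracket. By the Aoki–Rolewicz theorem it has an equivalent $p$-norm for some $p\in(0,1]$. The usual majorants therefore show that the BCH series defines a Lipschitz local group law near $0$.

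A *quasi-Banach–Lie group* is a topological group which is locally isomorphic to such a local group. It is a Banach–Lie group precisely when $\mathfrak e$ is locally convex. ∎

## II. Finite-dimensional quotients

In this section we construct a smooth structure on $E$ for $\dim G<\infty$, without any assumption on the action.

**Theorem II.1.** *Every topological extension of a finite-dimensional Lie group $G$ by a Banach–Lie group $N$ carries the structure of a half-Lie group with the following properties. The map $q$ is a smooth principal bundle for the left action of $N$, and left invariant vector fields are continuous.*

**Proof.** Let $s$ be a continuous local section with $s(\mathbf 1)=\mathbf 1$. Fix a small $\rho>0$ and put $\eta:=\rho/(20M)$. Choose a compact identity neighborhood $K\subseteq G$ such that
$$a(z,y):=\log\big(s(z)s(z^{-1}y)s(y)^{-1}\big)$$
has norm at most $\eta$ for $z,y\in K$. Let $K'\subseteq\operatorname{int}K$ be another compact identity neighborhood. Let $\chi\ge0$ be smooth, supported in $\operatorname{int}K'$, and of integral $1$ for left Haar measure. For $x$ near $\mathbf 1$ put $m_x(v):=\int\chi(x^{-1}z)v(z)\,dz$.

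*Balanced sections.* Consider sections $u=e^vs$ with $v\in C(K,\mathfrak n)$ and $\|v\|\le\rho$. We call $u$ *balanced at $x$* if
$$\int\chi(x^{-1}z)\log\big(u(z)s(z^{-1}y)u(y)^{-1}\big)\,dz\tag{2.1}$$
does not depend on $y$.

The logarithm equals $v(z)*a(z,y)*(-v(y))$. So (2.1) has the form $m_x(v)-v(y)+R_x(v)(y)$. Here $R$ is smooth in $(x,v)$, $\|R_x(0)\|\le\eta$, and $R_x$ is $\frac1{10}$-Lipschitz if $\rho$ is small. Therefore $u$ is balanced at $x$ with $m_x(v)=w$ if and only if
$$v=w+R_x(v)-m_x(R_x(v)).$$
For $\|w\|<\rho/2$ this equation has a unique solution $v_{x,w}$, which depends smoothly on $(x,w)$. The difference $v_{x,w}-w$ is $\frac14$-Lipschitz in $w$. The same argument applies over $K'$, where the solution is the restriction of $v_{x,w}$.

There is a $w_0$ with $v_{\mathbf 1,w_0}(\mathbf 1)=0$, and it satisfies $\|v_{\mathbf 1,w_0}\|\le8\eta$. The map
$$\Theta(x,w):=e^{v_{x,w}(x)}s(x)$$
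is a homeomorphism from a neighborhood of $(\mathbf 1,w_0)$ onto an identity neighborhood of $E$.

*Left translations.* Let $p$ be near $\mathbf 1$, let $g=q(p)$, and let $u=e^{v_{x,w}}s$ with $(x,w)$ near $(\mathbf 1,w_0)$. On $K'$ put $u'(y):=p\,u(g^{-1}y)$. Then $u'=e^{v'}s$ with
$$v'(y)=\big(\operatorname{Ad}(p)v_{x,w}(g^{-1}y)\big)*\log\big(p\,s(g^{-1}y)s(y)^{-1}\big),\tag{2.2}$$
and $\|v'\|<\rho/2$ by the choice of $\eta$.

Replacing $(u,x,y)$ by $(u',gx,gy)$ multiplies (2.1) by $\operatorname{Ad}(p)$. Thus $u'$ is balanced at $gx$, and uniqueness gives
$$p\,\Theta(x,w)=\Theta\big(gx,m_{gx}(v')\big).\tag{2.3}$$
For fixed $p$, the argument on the right is smooth in $(x,w)$. Hence the left translates of a sufficiently small restriction of $\Theta$ form a smooth atlas, and left translations are smooth.

For $p\in N$, formula (2.2) is jointly smooth in $(p,x,w)$. The map $(n,x)\mapsto n\Theta(x,w_0)$ has invertible differential at $(\mathbf 1,\mathbf 1)$. This gives the principal bundle structure.

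Finally, by (2.2) and Lemma I.2(3), each directional derivative of (2.3) with respect to $(x,w)$ is continuous in $p$. So left invariant vector fields are continuous. ∎

**Corollary II.2.** *In every topological extension of Banach–Lie groups, each one-parameter subgroup of $G$ lifts to a one-parameter subgroup of $E$.*

**Proof.** After a pullback we may assume that $G=\mathbb R$. Take a left invariant vector field on $E$ which projects to $d/dt$. In a local trivialization it has the form $(n\cdot A(t),1)$ with $A$ continuous, so it has unique local integral curves. By invariance, the integral curve through $\mathbf 1$ is a local homomorphism, and it extends to $\mathbb R$. ∎

## III. Logarithms in uniform extensions

In Sections III–V the extension is assumed to be uniform. Let $\mathfrak e$ be the set of one-parameter subgroups of $E$. We put $(\lambda X)(t):=X(\lambda t)$ and $e^X:=X(1)$, and we write $q_*\colon\mathfrak e\to\mathfrak g$ for the induced map.

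**Lemma III.1.** *For every sufficiently small closed symmetric identity neighborhood $W\subseteq E$, the following assertions hold:*

1. *The set of all $X\in\mathfrak e$ with $X([0,1])\subseteq W$ is equicontinuous.*
2. *The map $X\mapsto e^X$ is injective on this set.*
3. *The image of this set is an identity neighborhood.*

**Proof.** For $a$ near $\mathbf 1$ we have $(ae^x)^2=a^2\exp((\operatorname{Ad}(a)^{-1}x)*x)$. By uniformity there are $\delta>0$ and an identity neighborhood $U_0$ such that, for $a\in U_0$, the last exponent differs from $2x$ by a $\frac1{10}$-Lipschitz map on $B_\delta$.

After shrinking $\delta$, this has the following consequence. Let $a\in U_0$, $x,y\in B_\delta$, and $a^{-2}b\in\exp B_\eta$ with $\eta\le\delta$. Then
$$(ae^x)^2=be^y\quad\Longrightarrow\quad\|x\|\le\tfrac35(\|y\|+\eta).\tag{3.1}$$
Moreover, a solution $x$ exists whenever $\|y\|+\eta\le\delta$. We take $W\subseteq U_0$ with $W^2\cap N\subseteq\exp B_\delta$ and with $q(W)$ inside a small exponential ball.

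(1) We prove this, more generally, for homomorphisms $\gamma$ defined on the dyadic rationals such that $\gamma(t)\in W$ for $0\le t\le1$ and $q\gamma(t)=e^{t\xi}$ with $\|\xi\|\le1$.

Let $0<\eta\le\delta$, and let $V\subseteq W$ be a symmetric identity neighborhood with $V^3\cap N\subseteq\exp B_\eta$. Since $q$ is open, there is a $t_0>0$, independent of $\gamma$, such that for $0\le t\le t_0$ we can write
$$\gamma(t)=b_te^{x_t},\qquad b_t\in V,\quad x_t\in B_\delta.$$
By (3.1), $\|x_t\|\le\frac35(\|x_{2t}\|+\eta)$ for $t\le t_0/2$. Hence $\|x_t\|\le(\frac35)^k\delta+\frac32\eta$ for $t\le2^{-k}t_0$. This proves equicontinuity.

(2) If $e^X=e^Y$, then $q_*X=q_*Y$. So $Y(\frac12)=X(\frac12)e^x$ with $x\in B_\delta$, and (3.1) gives $x=0$. Now iterate.

(3) Choose a small $\rho\le\delta/10$ and put $\eta:=\rho/10$. Choose a small symmetric identity neighborhood $U$ with $U\exp B_\rho\subseteq W$ and $U^4\cap N\subseteq\exp B_\eta$. Let $p\in U$ be so close to $\mathbf 1$ that $q(p)=e^\xi$ and each $e^{t\xi}$, $0\le t\le1$, has a lift $a_t\in U$. Take $a_0=\mathbf 1$ and $a_1=p$.

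We construct compatible homomorphisms $\gamma\colon2^{-k}\mathbb Z\to E$ with $\gamma(1)=p$ and
$$\gamma(t)\in a_t\exp B_\rho\qquad(0\le t\le1).\tag{3.2}$$
Suppose that this is done for $k$, and let $h=2^{-k-1}$. By (3.1), $\gamma(2h)$ has a square root in $a_h\exp B_\rho$. We take it as $\gamma(h)$.

Let $t\in[0,1]$ be an odd multiple of $h$. From $\gamma(t)=\gamma(t-h)\gamma(h)$ we first get $\gamma(t)=a_te^x$ with $\|x\|\le3\rho$. On the other hand, $\gamma(t)^2\in b\exp B_\rho$, where $b=a_{2t}$ or $b=pa_{2t-1}$. So (3.1) improves the bound to $\|x\|\le\rho$, which is (3.2).

By the proof of (1), the resulting homomorphism on the dyadic rationals is continuous. It extends to $\mathbb R$ because $E$ is complete. ∎

**Definition III.2.** Fix such a $W$ and put
$$\|X\|:=\inf\{1/T: X([0,T])\subseteq W\}.$$
Then $\|\lambda X\|=|\lambda|\,\|X\|$, and $\|X\|=0$ only for the trivial subgroup. For $\|X\|\le1$ we put $|e^X|:=\|X\|$ and $(e^X)^\lambda:=e^{\lambda X}$. By Lemma III.1, the sets $\{|p|\le r\}$ form a basis at $\mathbf 1$. ∎

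**Lemma III.3.** *For $a,p$ in a fixed identity neighborhood the following assertions hold:*

1. *$|apa^{-1}|$, $\|q(p)\|$ and $\|\operatorname{Ad}(p)-1\|$ are at most $C|p|$.*
2. *If $|p^j|\le\frac12$ for $1\le j\le m$, then $|p^m|=m|p|$.*

*Moreover, $q_*$ has a section $\sigma$ with $\sigma(\lambda\xi)=\lambda\sigma(\xi)$ and $\|\sigma(\xi)\|\le C\|\xi\|$.*

**Proof.** (1) There is an $r>0$ such that, for $\|X\|\le r$, the curve $aX(t)a^{-1}$, $0\le t\le1$, stays in $W$. Its analogues $qX(t)$ and $\operatorname{Ad}X(t)$ stay in small exponential balls of $G$ and $\operatorname{GL}(\mathfrak n)$. The three estimates follow by homogeneity.

(2) follows by induction from Lemma III.1(2).

Since $q$ is open, the unit vectors of $\mathfrak g$ have lifts of bounded norm. Choose one such lift for each line to define $\sigma$. ∎

## IV. The decay of the factor system

This section contains the main estimate. For $g,h\in G$ and $p\in E$ near $\mathbf 1$ we put
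$$s(g):=e^{\sigma(\log g)},\qquad A_g:=\operatorname{Ad}s(g),$$
$$\nu(p):=\log\big(s(q(p))^{-1}p\big),\qquad f(g,h):=\nu(s(g)s(h)).$$
The section $s$ need not be continuous, except at $\mathbf 1$. We have $f(g^i,g^j)=0$. Lemma III.3 and the relation $A_gA_h=A_{gh}e^{\operatorname{ad}f(g,h)}$ give
$$\|A_g-1\|\le C\|g\|,\qquad\|\operatorname{ad}f(g,h)\|\le C(\|g\|+\|h\|).\tag{4.1}$$
We have to estimate
$$D(r):=\sup_{\|g\|,\|h\|\le r}\|f(g,h)\|,\qquad c(r):=\sup_{\|g\|,\|h\|\le r}\|\nu\langle s(g),s(h)\rangle\|.$$
Both functions are non-decreasing and tend to $0$ with $r$.

### An auxiliary local group

A long product of values of $e^f$ may leave every chart of $N$. By (4.1), however, its factors are almost central, and this is enough to keep track of a logarithm.

For each $\lambda>0$, the norm $\|x\|':=\|\operatorname{ad}x\|+\lambda\|x\|$ satisfies $\|[x,y]\|'\le2\|x\|'\|y\|'$. Taking $\lambda$ small, we see that $x*y$ converges, is associative, and satisfies $e^{x*y}=e^xe^y$, as soon as the adjoint operators involved are small. In this range
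$$\|x*y-x-y\|\le C\|[x,y]\|.\tag{4.2}$$

Let $\widehat E$ be the set of pairs $u=(g,x)\in G\times\mathfrak n$ for which $\ell(u):=\|g\|+\|\operatorname{ad}x\|$ is small. We write $\bar u:=g$ and $\nu(u):=x$, and we define
$$(g,x)(h,y):=\big(gh,\ f(g,h)*A_h^{-1}x*y\big).$$
The identity $f(gh,k)*A_k^{-1}f(g,h)=f(g,hk)*f(h,k)$ holds because both sides are small and have the same exponential. Together with $A_gA_h=A_{gh}e^{\operatorname{ad}f(g,h)}$, it shows that $\widehat E$ is a local group.

The map $(g,x)\mapsto s(g)e^x$ is multiplicative. It identifies the pairs for which $\|g\|+\|x\|$ is small with an identity neighborhood of $E$.

The size $\ell(u)$ is comparable to the distance from $\mathbf 1$ of the image of $u$ in the Banach–Lie group $G\times\operatorname{GL}(\mathfrak n)$. By induction on $m$, if $\sum_i\ell(u_i)$ is small, then all bracketings of $u_1\cdots u_m$ are defined and equal, and
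$$\ell(u_1\cdots u_m)\le C\sum_i\ell(u_i).$$
In this range we may therefore use identities of free groups.

**Lemma IV.1.** *Let $\ell(u),\ell(v)\le\rho$, with $\rho$ small. Each of the following has norm at most $C\rho(\|\nu(u)\|+\|\nu(v)\|)$:*

1. $\nu(uv)-\nu(u)-\nu(v)-f(\bar u,\bar v)$,
2. $\nu(vuv^{-1})-\nu(u)-\nu\big(s(\bar v)s(\bar u)s(\bar v)^{-1}\big)$,
3. $\nu\langle u,v\rangle-\nu\langle s(\bar u),s(\bar v)\rangle$.

*For $p\in E$ near $\mathbf 1$ we have*
$$C^{-1}|p|\le\|q(p)\|+\|\nu(p)\|\le C|p|.\tag{4.3}$$

**Proof.** Write $u=s(\bar u)\cdot(\mathbf 1,\nu(u))$, and likewise for $v$. In each product, move the factors from $\mathfrak n$ to the right. This multiplies them by operators within $C\rho$ of $1$. Now (1)–(3) follow from (4.2).

Since $\nu(u^{j+1})=A_{\bar u}^{-1}\nu(u^j)*\nu(u)$, we also have
$$\|\nu(u^{j+1})-\nu(u^j)-\nu(u)\|\le C\ell(u)\|\nu(u^j)\|.$$
Hence, if $m\ell(u)$ is small,
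$$\tfrac12m\|\nu(u)\|\le\|\nu(u^m)\|\le2m\|\nu(u)\|.\tag{4.4}$$

Fix a small $\delta>0$ and let $p\ne\mathbf 1$ be close to $\mathbf 1$. By Lemma III.3, $\ell(p)\le C|p|$. For $m=\lfloor\delta/|p|\rfloor$, the powers $p^j$, $j\le m$, stay near $\mathbf 1$ in $E$. They therefore agree with the powers in $\widehat E$, and (4.4) gives $m\|\nu(p)\|\le1$. This proves the right half of (4.3).

For $m=\lfloor\delta/(\|q(p)\|+\|\nu(p)\|)\rfloor$, (4.4) shows that $|p^j|\le\frac12$ for $j\le m$. Thus $m|p|\le\frac12$, which proves the left half. ∎

### Two commutator identities

**Lemma IV.2.** *There are constants $C,K$ such that, for all $n\in\mathbb N$ and $r>0$ with $Cn^Kr\le1$,*
$$c(r)\le n^{-2}c(nr)+D(Cn^6r^2)+\Delta,\tag{4.5}$$
$$D(r)\le\tfrac12c(Cnr)+\tfrac12D(Cn^6r^2)+n^{-1}D(Cnr)+\Delta,\tag{4.6}$$
*where $\Delta:=Cn^Kr\big(r+D(Cn^3r)\big)$.*

**Proof.** Let $a=s(g)$ and $b=s(h)$ with $\|g\|,\|h\|\le r$. We evaluate in $\widehat E$ words in $a^{\pm1},b^{\pm1}$ of length at most $L:=16n^3$. For such a word $u$, induction on the length gives
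$$\ell(u)\le CLr,\qquad\|\nu(u)\|\le CL\,D(CLr).$$
Call $u$ a *commutator word* if both its exponent sums vanish. In this case the BCH formula in $G$ gives $\|\bar u\|\le CL^2r^2$.

Write $\approx$ for equality up to an error of the form $\Delta$. The exponent $K$ is large enough to absorb the polynomially many errors that occur. Lemma IV.1 yields
$$\nu(uv)\approx\nu(u)+\nu(v)+f(\bar u,\bar v),\qquad\nu(u^m)\approx m\nu(u),$$
$$\nu\langle u,v\rangle\approx\nu\langle s(\bar u),s(\bar v)\rangle.$$
If $u$ is a commutator word, then also $\nu(vuv^{-1})\approx\nu(u)$. Indeed, the last term in Lemma IV.1(2) is at most $C\|\bar u\|$, by (4.3) and Lemma III.3(1).

By (1.1), $\langle a^n,b^n\rangle$ is a product of $n^2$ conjugates of $\langle a,b\rangle$, with conjugating words of length at most $2n$. All partial products are commutator words. Hence
$$n^2\|\nu\langle a,b\rangle\|\le c(nr)+n^2D(Cn^6r^2)+\Delta,$$
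which proves (4.5).

Next put $\kappa_k:=a^k\langle b^kab,\ ab^{-k}\rangle a^{-k}$. Free reduction shows that
$$a^kb^k(ab)^2=\kappa_k\,a^{k+2}b^{k+2}.$$
Therefore
$$(ab)^{2n}=\kappa_0\kappa_2\cdots\kappa_{2n-2}\cdot a^{2n}b^{2n}.\tag{4.7}$$
It is essential that only $n$ commutators are needed for the exponent $2n$ (cf. [Ba91]).

We apply $\nu$ to (4.7). Up to $\approx$, the left side gives $2nf(g,h)$. The right side has three kinds of contributions:

- each $\kappa_k$ contributes at most $c(Cnr)$;
- each of the $n-1$ multiplications between the $\kappa_k$ contributes at most $D(Cn^6r^2)$;
- each of the two remaining multiplications contributes at most $D(Cnr)$.

Division by $2n$ proves (4.6). ∎

**Proposition IV.3.** *For every $\varepsilon>0$ we have $D(r)=O(r^{1-\varepsilon})$ and $c(r)=O(r^{2-\varepsilon})$.*

**Proof.** Insert (4.5) into (4.6), and take $n=\lceil r^{-\beta}\rceil$ for a small $\beta>0$. Since $c$ and $D$ are bounded, we get
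$$D(r)\le\tfrac12D(r^{3/2})+\tfrac12D(r^{3/2})+Cr^\beta$$
for small $r$. Iterating and using $D(r)\to0$, we obtain
$$D(r)\le C\sum_{j\ge0}r^{\beta(3/2)^j}=O(r^\beta).$$

To improve the exponent we use an elementary fact. Let $\varphi\ge0$ be bounded and satisfy $\varphi(r)\le\lambda\varphi(Rr)+O(r^\alpha)$, where $R>1$ and $\lambda R^\alpha<1$. Then $\varphi(r)=O(r^\alpha)$.

Suppose that $D(r)=O(r^\gamma)$ with $0<\gamma<1$. For fixed $n$ we have $\Delta=O(r^{2\gamma})$. So (4.5) with $n=2$ gives $c(r)=O(r^{2\gamma})$. Then (4.6), with a large fixed $n$, gives $D(r)=O(r^\alpha)$ for every $\alpha<1$ with $\alpha\le2\gamma$. Repeating this step proves the proposition. ∎

**Proposition IV.4.** *Let $\varepsilon,\theta\in(0,1)$. The following estimates hold in $E$ whenever $R$ and their right sides are small, with $C$ depending on $\varepsilon$ and $\theta$:*

1. *If $|u_i|\le r$ for all $i$, then $|u_1\cdots u_m|\le Cmr^{1-\varepsilon}$.*
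2. *If $|u_i|\le r\theta^i$ for all $i$, then $|u_0\cdots u_m|\le Cr^{1-\varepsilon}$.*
3. *If $|u|\le R$ and $|v|\le r\le R$, then $|\langle u,v\rangle|\le CRr^{1-\varepsilon}$.*

**Proof.** We compute in $\widehat E$ and use (4.3) at the end. For $\ell(u),\ell(v)\le\rho$ we now know that
$$\|\nu(uv)\|\le(1+C\rho)(\|\nu(u)\|+\|\nu(v)\|)+C\rho^{1-\varepsilon}.\tag{4.8}$$

(1) Let $N_k$ be the supremum of $\|\nu\|$ on products of at most $2^k$ factors. Then
$$N_k\le2(1+C2^kr)N_{k-1}+C(2^kr)^{1-\varepsilon}.$$
Hence $N_k\le C2^kr^{1-\varepsilon}$.

(2) Apply (4.8) to $u_i\cdot(u_{i+1}\cdots u_m)$ with $\rho=Cr\theta^i$, and sum the geometric series.

(3) For $R=r$ this follows from Lemma IV.1(3) and Proposition IV.3. In general take $m=\lceil R/r\rceil$. By (1.1), $\langle u,v\rangle$ is a product of $m$ conjugates of $\langle u^{1/m},v\rangle$. Now apply (1), with a smaller $\varepsilon$. ∎

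## V. The Lie algebra of a uniform extension

In this section we turn $\mathfrak e$ into a Lie algebra and prove the BCH formula in $E$.

Let $t$ run through the numbers $4^{-k}$. For $\alpha>0$, let $\mathcal G_\alpha$ be the set of germs, as $t\to0$, of $E$-valued functions with
$$|u(t)|=O(t^{\alpha-\varepsilon})\quad\text{for all }\varepsilon>0.$$
These functions may depend on parameters in bounded subsets of $\mathfrak e$. All estimates are required to be uniform in the parameters.

By Proposition IV.4, the $\mathcal G_\alpha$ are groups and $\langle\mathcal G_\alpha,\mathcal G_\beta\rangle\subseteq\mathcal G_{\alpha+\beta}$. We write $u\equiv_\alpha v$ for $u^{-1}v\in\mathcal G_\alpha$.

**Lemma V.1.** *Let $u\in\mathcal G_1$ satisfy $u(4t)\equiv_\alpha u(t)^4$ for some $\alpha>1$. Then there is a unique $Z\in\mathfrak e$ with $u(t)\equiv_\alpha e^{tZ}$. It is bounded uniformly in the parameters.*

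**Proof.** Fix $1<\beta<\alpha$ and a small $\delta>0$. For small $t$ put $u_k:=u(4^{-k}t)^{4^k}$. We show by induction that
$$4^k|u(4^{-k}t)|\le\delta,\qquad|u_k^{-1}u_{k+1}|\le Ct^\beta4^{-k(\beta-1)}.\tag{5.1}$$
The first inequality holds for $k=0$. Assume it for $k$, and put $m=4^k$, $a=u(t/m)$ and $b=u(t/4m)^4$.

For $j\le m$, the element $a^{-j}b^j$ is a product of $j$ conjugates of $a^{-1}b$ by elements $a^{-i}$, $i<m$. Proposition IV.4(1) gives $|a^{-j}b^j|\le Cm(t/m)^\beta$. For $j=m$ this is the second inequality.

It also follows that $|b^j|\le\frac12$ for $j\le m$, so that $m|b|=|u_{k+1}|$. By Proposition IV.4(2), $u(t)^{-1}u_{k+1}$ tends to $\mathbf 1$ with $t$, uniformly in $k$. So $|u_{k+1}|\le\delta$ for $t$ below a bound independent of $k$. This is the first inequality for $k+1$.

By (5.1), Proposition IV.4(2) and completeness, the limit $h(t):=\lim_ku_k$ exists. Since $\beta<\alpha$ was arbitrary, $h\equiv_\alpha u$. Moreover $h(4t)=h(t)^4$. Thus $h(t)=e^{tZ}$ for all $t\le t_0$, with $\|Z\|\le1/t_0$ and $t_0$ independent of the parameters.

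For uniqueness, suppose that $|e^{-tZ}e^{tZ'}|=O(t^\beta)$ along some sequence of our values of $t$. Fix a small $t_1$ and put $m=t_1/t$. As above, $|e^{-t_1Z}e^{t_1Z'}|\le Cmt^{\beta-\varepsilon}\to0$. Hence $Z=Z'$. ∎

**Proposition V.2.** *The set $\mathfrak e$ is a quasi-Banach–Lie algebra with quasi-norm $\|\cdot\|$, and*
$$\mathfrak n\hookrightarrow\mathfrak e\xrightarrow{\ q_*\ }\mathfrak g$$
*is an extension of topological Lie algebras. For $\|X\|,\|Y\|\le r$, with $r$ small, we have*
$$|e^{-(X*Y)}e^Xe^Y|\le C_\varepsilon r^{3-\varepsilon}.\tag{5.2}$$

**Proof.** *Addition.* The group $\mathcal G_1/\mathcal G_3$ is nilpotent of class at most two. It is torsion free and has square roots, so square roots are unique. Hence $a\oplus b:=ab\langle a,b\rangle^{-1/2}$ is an abelian group law on it with the same integer powers, and the commutator is biadditive for $\oplus$.

By Lemma V.1 we can define $X+Y$ by
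$$e^{t(X+Y)}\equiv_3e^{tX}\oplus e^{tY}.\tag{5.3}$$
Uniqueness shows that $\mathfrak e$ is an abelian group and that $(\lambda+\mu)X=\lambda X+\mu X$. In particular, rational scalars distribute over sums.

The uniform bound in Lemma V.1 now gives $\|X+Y\|\le C\max(\|X\|,\|Y\|)$. The element $\lambda(X+Y)-\lambda X-\lambda Y$ is unchanged if a rational number is subtracted from $\lambda$, and its norm is $O(|\lambda|)$. So it vanishes, and $\mathfrak e$ is a quasi-normed space.

*The bracket.* The function $u(t)=\langle e^{\sqrt tX},e^{\sqrt tY}\rangle$ satisfies $u(4t)\equiv_{3/2}u(t)^4$. We define $[X,Y]$ by
$$\langle e^{\sqrt tX},e^{\sqrt tY}\rangle\equiv_{3/2}e^{t[X,Y]}.\tag{5.4}$$
Replacing $t$ by $t^2$ gives $\langle e^{tX},e^{tY}\rangle\equiv_3e^{t^2[X,Y]}$. With (5.3) and uniqueness, this shows that the bracket is biadditive and alternating. It is bounded on bounded sets, hence continuous and real bilinear.

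*The Jacobi identity.* Put $a=e^{t^2X}$, $b=e^{t^{3/2}Y}$ and $m=t^{-1/2}\in\mathbb N$. Both $\langle a,b^m\rangle$ and $\langle a^m,b\rangle$ are products of $m$ conjugates of $\langle a,b\rangle\in\mathcal G_{7/2}$ by elements of $\mathcal G_1$. Each of these conjugates agrees with $\langle a,b\rangle$ modulo $\mathcal G_{9/2}$. Proposition IV.4(1) and (5.4) therefore give
$$\langle e^{t^2X},e^{tY}\rangle\equiv_4\langle a,b\rangle^m\equiv_4\langle a^m,b\rangle\equiv_4e^{t^3[X,Y]}.$$
Consequently
$$\langle\langle e^{tX},e^{tY}\rangle,e^{tZ}\rangle\equiv_4e^{t^3[[X,Y],Z]}.$$
By the Hall–Witt identity, the cyclic product of the left sides lies in $\mathcal G_4$. The Jacobi identity follows from uniqueness.

*Exactness.* The congruences (5.3) and (5.4) characterize sum and bracket in the Banach–Lie groups $N$ and $G$. So both maps in the sequence are Lie algebra homomorphisms. The kernel of $q_*$ is $\mathfrak n$, with an equivalent norm by (4.3). The bounded section $\sigma$ shows that $q_*$ is surjective and open. Completeness of $\mathfrak e$ follows as in Lemma I.2(2).

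*The estimate.* For bounded $X,Y$ we have $tX*tY=t(X+Y)+\frac12t^2[X,Y]+O(t^3)$. Since (5.3) is uniform in its parameters,
$$e^{tX*tY}\equiv_3e^{t(X+Y)}e^{t^2[X,Y]/2}\equiv_3e^{tX}e^{tY}.$$
Taking $t$ comparable to $r$ gives (5.2). ∎

**Proposition V.3.** *For small $X,Y\in\mathfrak e$ we have $e^Xe^Y=e^{X*Y}$. Hence $E$ is a quasi-Banach–Lie group with Lie algebra $\mathfrak e$.*

**Proof.** First let $X$ be small and $\|V\|\le1/n$, with $n$ large. Put
$$Z:=X*V,\qquad W_j:=\big(-\tfrac jnX\big)*\big(\tfrac jnZ\big)\quad(0\le j\le n).$$
Then $W_0=0$ and $W_n=V$. Since $*$ is Lipschitz, $\|W_j\|\le C/n$. Moreover $\frac Xn*W_{j+1}=W_j*\frac Zn$. By (5.2),
$$e^{X/n}e^{W_{j+1}}=e^{W_j}e^{Z/n}d_j,\qquad|d_j|\le Cn^{-3+\varepsilon}.$$
Thus consecutive elements of the sequence $e^{jX/n}e^{W_j}e^{-jZ/n}$ differ by a conjugate of $d_j$. Proposition IV.4(1) gives
$$|e^Xe^Ve^{-(X*V)}|\le C_\varepsilon n^{-2+\varepsilon}\quad\text{for every }\varepsilon>0.$$

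Now apply this estimate to the pairs $(X*\frac jnY,\ \frac1nY)$ for $0\le j<n$. It expresses $e^Xe^Ye^{-(X*Y)}$ as a product of $n$ elements of size $O(n^{-2+\varepsilon})$. By Proposition IV.4(1), this product tends to $\mathbf 1$ as $n\to\infty$. Hence it equals $\mathbf 1$.

So the exponential function is a local homomorphism. It is injective on the unit ball and maps the balls around $0$ onto a basis at $\mathbf 1$. It is therefore a local isomorphism. ∎

## VI. The extension theorem and its consequences

We can now prove the main result and connect it with the theory of Lie algebra extensions.

**Theorem VI.1.** *For a topological extension $E$ of a Banach–Lie group $G$ by a Banach–Lie group $N$ the following are equivalent:*

1. *$E$ is a quasi-Banach–Lie group.*
2. *Some identity neighborhood of $E$ acts on $E$ by conjugation equicontinuously at $\mathbf 1$.*
3. *The extension is uniform.*
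4. *For every one-parameter subgroup $X$ of $E$, the group $\operatorname{Ad}X(t)$ has a bounded generator.*

*In this case the Lie algebra of $E$ is an extension of $\mathfrak g$ by $\mathfrak n$.*

**Proof.** (3) ⇒ (1) and the last assertion are Propositions V.2 and V.3.

(1) ⇒ (2) follows from $X*Y*(-X)=e^{\operatorname{ad}X}Y$.

(2) ⇒ (3): As $p\to\mathbf 1$, the element $e^{\operatorname{Ad}(p)x}e^{-x}=p\,(e^xp^{-1}e^{-x})$ tends to $\mathbf 1$, uniformly for $x$ in a small ball of $\mathfrak n$. Hence $\|\operatorname{Ad}(p)-1\|\to0$.

(3) ⇒ (4) is clear.

(4) ⇒ (3): Let $E'$ be the graph of $\operatorname{Ad}$ in $E\times\operatorname{GL}(\mathfrak n)$. It is closed by Lemma I.2(3), hence a complete metrizable group. It induces the given topology on $N$.

Let $V$ be an identity neighborhood of $E'$. By Corollary II.2 and (4), every one-parameter subgroup of $G$ lifts continuously to $E'$. So for each $\xi\in\mathfrak g$ we have $e^{\xi/m}\in q(V)$ for all large $m$. By Baire's theorem, $\overline{q(V)}$ has interior points. Hence $\overline{q(V^{-1}V)}$ is an identity neighborhood.

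Thus $q\colon E'\to G$ is almost open. A continuous almost open homomorphism from a complete metrizable group to a Hausdorff group is open, by the usual open mapping argument.

Now let $p_k\to\mathbf 1$ in $E$. Choose $a_k\to\mathbf 1$ in $E'$ with $q(a_k)=q(p_k)$. Then $a_k^{-1}p_k\to\mathbf 1$ in $N$, and therefore $p_k\to\mathbf 1$ in $E'$. This is (3). ∎

A Banach space is a *$K$-space* if each of its quasi-Banach extensions by $\mathbb R$ splits. Examples are the spaces of non-trivial type ([Ka78]), such as Hilbert spaces, $L^p$ and the Schatten classes for $1<p<\infty$. Further examples are $c_0$ and $C(X)$ for compact $X$ ([KR83]).

**Corollary VI.2.** *If $\mathfrak g$ is a $K$-space, then the conditions of Theorem VI.1 are equivalent to $E$ being a Banach–Lie group.*

**Proof.** We have to show that $\mathfrak e$ is locally convex. This is a theorem of Dierolf, whose proof we recall.

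Let $0\neq\lambda\in\mathfrak n'$. The extension $\mathfrak e/\ker\lambda$ of $\mathfrak g$ by $\mathbb R$ splits, so $\lambda$ extends continuously to $\mathfrak e$. Let $X$ range over the convex hull of the unit ball of $\mathfrak e$. The elements $X-\sigma(q_*X)$ then form a weakly bounded, hence bounded, subset of $\mathfrak n$. So this convex hull is bounded. ∎

If $\mathfrak g$ is not a $K$-space, then the conclusion already fails for a central extension of the additive group of $\mathfrak g$ by $\mathbb R$.

**Corollary VI.3.** *Suppose that $\mathfrak n$ is finite-dimensional, or isomorphic as a Banach space to $L^\infty(\mu)$ for a $\sigma$-finite measure $\mu$. Then every topological extension of a Banach–Lie group $G$ by $N$ is a quasi-Banach–Lie group. If $\mathfrak g$ is a $K$-space, it is a Banach–Lie group and $q$ has smooth local sections.*

**Proof.** Every strongly continuous one-parameter group on such a space has a bounded generator ([Lo85]). So Theorem VI.1(4) holds. These spaces are injective Banach spaces. Hence $\mathfrak n$ is complemented in $\mathfrak e$ whenever $\mathfrak e$ is locally convex. ∎

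This applies, for example, to the measurable gauge groups $L^\infty(\mu,K)$, where $K$ is a compact Lie group. For such kernels and for $G$ modeled on a $K$-space, the splitting and smoothness assumptions of [Ne04] and [Ne07] hold automatically.

For general $N$ one has to admit Lie algebra extensions which are not topologically split. Their integration is accessible by the classical path method. Let $G$ and $N$ be connected and simply connected, and let $\mathfrak e$ be any Banach–Lie algebra extension of $\mathfrak g$ by $\mathfrak n$.

The Lie algebra of $C^1$-paths $[0,1]\to\mathfrak e$ starting at $0$ belongs to a contractible Banach–Lie group $P$ ([Sw71]). Evaluation at $1$, followed by $q_*$, integrates to an open surjection $P\to G$. Its kernel $Q$ is a Lie subgroup. By Proposition I.3 and the homotopy sequence, $Q$ is connected and $\pi_1(Q)\cong\pi_2(G)$.

Evaluation at $1$ also integrates to a surjection $\widetilde Q\to N$ from the universal cover. Its restriction to $\pi_1(Q)$ is the *period homomorphism*
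$$\operatorname{per}_{\mathfrak e}\colon\pi_2(G)\to Z(N).$$

**Theorem VI.4.** *Let $G$ and $N$ be connected and simply connected, and let $\mathfrak g$ be a $K$-space. Then $E\mapsto\mathfrak e$ induces a bijection between*

- *equivalence classes of uniform topological extensions of $G$ by $N$, and*
- *equivalence classes of Banach–Lie algebra extensions of $\mathfrak g$ by $\mathfrak n$, topologically split or not, with trivial period homomorphism.*

**Proof.** Suppose that $\operatorname{per}_{\mathfrak e}$ is trivial. Then we obtain an open surjection $\varphi\colon Q\to N$. The action of $P$ on $\mathfrak n$ integrates to $N$, and $\varphi$ is equivariant. So $\Omega:=\ker\varphi$ is a normal Lie subgroup of $P$, whose Lie algebra consists of the closed paths.

The quotient of a Banach–Lie group by a normal Lie subgroup is a Banach–Lie group with the quotient Lie algebra ([GN03]). Hence $P/\Omega$ is a uniform extension of $G$ by $N$ with Lie algebra $\mathfrak e$.

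Conversely, let $E$ be a uniform extension. By Corollary VI.2 it is a connected Banach–Lie group. So evaluation integrates to an open surjection $P\to E$. Its restriction to $Q$ is a homomorphism $Q\to N$ integrating evaluation. Thus $\operatorname{per}_{\mathfrak e}$ is trivial, and $E$ is equivalent to $P/\Omega$. ∎

**Problem VI.** The proof of Theorem II.1 uses Haar measure on $G$. For a non-uniform extension of an infinite-dimensional group we have only obtained a topological manifold structure. Is such an extension a half-Lie group when $G$ is modeled on a Hilbert space? ∎

## References

[Ba91] Bavard, C., *Longueur stable des commutateurs*, Enseign. Math. **37** (1991), 109–150.

[BCD13] Bello, H. J., M. J. Chasco, and X. Domínguez, *Extensions of topological Abelian groups and three-space problems*, arXiv:1305.4515.

[BHM23] Bauer, M., P. Harms, and P. W. Michor, *Regularity and completeness of half-Lie groups*, arXiv:2302.01631.

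[Bi38] Birkhoff, G., *Analytical groups*, Trans. Amer. Math. Soc. **43** (1938), 61–101.

[Ca03] Cabello Sánchez, F., *Quasi-homomorphisms*, Fund. Math. **178** (2003), 255–270.

[Gl49] Gleason, A. M., *On the structure of locally compact groups*, Proc. Nat. Acad. Sci. USA **35** (1949), 384–386.

[Gl52] —, *Groups without small subgroups*, Ann. of Math. **56** (1952), 193–212.

[GN03] Glöckner, H., and K.-H. Neeb, *Banach–Lie quotients, enlargibility, and universal complexifications*, J. Reine Angew. Math. **560** (2003), 1–28.

[HR63] Hewitt, E., and K. A. Ross, "Abstract Harmonic Analysis I," Springer-Verlag, 1963.

[Iw49] Iwasawa, K., *On some types of topological groups*, Ann. of Math. **50** (1949), 507–558.

[Ka78] Kalton, N. J., *The three space problem for locally bounded F-spaces*, Compositio Math. **37** (1978), 243–276.

[KP79] Kalton, N. J., and N. T. Peck, *Twisted sums of sequence spaces and the three space problem*, Trans. Amer. Math. Soc. **255** (1979), 1–30.

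[KR83] Kalton, N. J., and J. W. Roberts, *Uniformly exhaustive submeasures and nearly additive set functions*, Trans. Amer. Math. Soc. **278** (1983), 803–816.

[Lo85] Lotz, H. P., *Uniform convergence of operators on $L^\infty$ and similar spaces*, Math. Z. **190** (1985), 207–220.

[Mi59] Michael, E., *Convex structures and continuous selections*, Canad. J. Math. **11** (1959), 556–575.

[MN18] Marquis, T., and K.-H. Neeb, *Half-Lie groups*, Transform. Groups **23** (2018), 801–840.

[Ne04] Neeb, K.-H., *Non-abelian extensions of topological Lie algebras*, arXiv:math/0411256.

[Ne07] —, *Non-abelian extensions of infinite-dimensional Lie groups*, Ann. Inst. Fourier **57** (2007), 209–271.

[Ri79] Ribe, M., *Examples for the nonlocally convex three space problem*, Proc. Amer. Math. Soc. **73** (1979), 351–355.

[Sw71] Świerczkowski, S., *The path-functor on Banach Lie algebras*, Indag. Math. **33** (1971), 235–239.
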